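# Magic optical lattices for Cs₂ molecules at non-magic wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper aims at giving Feshbach molecules and deeply bound Cs₂ molecules the same lattice potential without any special choice of wavelength. We show that the periodic parts of the two light shifts can be made equal at every non-resonant wavelength to the red of the Cs D₁ line, provided that the Feshbach molecule has a magnetic moment. Elliptically polarized beams and Faraday mirrors are sufficient, also where neither a magic wavelength nor a magic polarization exists. We derive the smallest intensity with which any single-color field can do this in a cubic lattice of half-wavelength period, and the construction attains it. Settings are given for the singlet ground state at 1064.5 nm. The method also covers the lowest triplet state, for which no usable magic wavelength has been found.

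## 1 Introduction

Ultracold molecules in their lowest internal level are commonly made by associating atom pairs on a Feshbach resonance and then applying stimulated Raman adiabatic passage (STIRAP). In an optical lattice this sequence can also preserve the motional state, if the initial and final levels experience the same forces. It has produced lattice-trapped Cs₂ molecules in the singlet ground state [1] and Rb₂ molecules in the lowest triplet state [2].

Vexiau *et al.* [3] looked for "magic" frequencies at which the polarizabilities of the two Cs₂ levels coincide. For the $v=0$, $J=0$ level of $X^1\Sigma_g^+$ they predicted one usable value, 8655 cm⁻¹. At the experimental wavelength of 1064.5 nm their value for this level exceeds that of an atom pair by 24%. For $a^3\Sigma_u^+$ they found no coincidence outside the resonant regions. A later survey found no magic frequency in a smooth spectral region for six of the ten heteronuclear alkali dimers [4]. In NaK one has been observed near a narrow molecular line [5]. In triplet Rb₂ the polarizabilities differ by a factor of 2.5 at 1064.5 nm [6].

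Polarization is a second tuning parameter. Vector and tensor light shifts lead to magic polarizations and magic angles [7–11], and recently to the matching of three states of dysprosium [12]. These methods use a uniform polarization. They work only if the anisotropic part of the differential polarizability is at least as large as its scalar part.

Here we remove this restriction. The motion is unaffected by a constant energy offset, so only the periodic parts of the light shifts have to agree. This distinction has been used for Rydberg atoms [13,14]. The periodic part depends on the polarizations of two interfering beams, which need not be equal. Such polarization gradients are the usual tool for making lattices state dependent [15,16], and we use them for the opposite purpose. To our knowledge, the resulting extension of the magic condition and its optimal cost have not been given before.

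Section 2 solves the matching problem for an arbitrary set of levels. Section 3 gives the polarizabilities needed for Cs₂. The singlet ground state is treated in Section 4 and the triplet state in Section 5, followed by conclusions in Section 6. Polarizabilities are in atomic units, with 1 a.u. corresponding to a light shift of 0.04688 Hz/(W/cm²).

## 2 Trapping with polarized standing waves

We consider a field $\sum_\nu \mathbf E_\nu(\mathbf r)e^{-i\omega_\nu t}+\mathrm{c.c.}$, where each $\mathbf E_\nu$ is a finite sum of transverse plane waves. As usual in a 3D lattice, the $\omega_\nu$ differ by radio frequencies. These offsets remove the cross terms but are negligible in the polarizability and in the wave number $k=2\pi/\lambda$. We call such a field single-color, and scale the amplitudes so that $|\mathbf E_\nu|^2$ is an intensity.

We work to second order in the electric-dipole coupling and away from resonances. Each level is assumed to be separated from its neighbors by much more than the light-induced coupling to them. A level $s$ then has the potential

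$$U_s(\mathbf r)=-\kappa\sum_\nu \mathbf E_\nu^\dagger\,\alpha_s\,\mathbf E_\nu,\qquad \kappa=\frac1{2\epsilon_0c},\tag{1}$$

with the Hermitian polarizability matrix

$$(\alpha_s)_{mn}=\sum_f\left[\frac{\langle s|d_m|f\rangle\langle f|d_n|s\rangle}{\hbar(\omega_{fs}-\omega)}+\frac{\langle s|d_n|f\rangle\langle f|d_m|s\rangle}{\hbar(\omega_{fs}+\omega)}\right].\tag{2}$$

We call the lattice *magic* for a set of levels if their potentials differ only by constants. For spatially uniform couplings among these levels, the Hamiltonian is then a sum of commuting motional and internal terms. The band structures are identical, and the transfer leaves every motional state unaffected, whatever its speed. The recoil from the transfer lasers is a separate matter, as it is at a magic wavelength.

Consider a lattice of period $\lambda/2$ along the axis $\mathbf e_j$. Two wave vectors of length $k$ differ by $2k\mathbf e_j$ only if they are $\pm k\mathbf e_j$. Let $x_\nu$ and $y_\nu$ be the amplitudes of these two waves. Whatever other beams are present, the corresponding term of $U_s$ is

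$$-\kappa\,\mathrm{Re}\left(w_s e^{2ikr_j}\right),\qquad w_s=2\sum_\nu y_\nu^\dagger\alpha_s^\perp x_\nu ,\tag{3}$$

where $\alpha_s^\perp$ is the $2\times2$ restriction of $\alpha_s$ to the transverse plane. A magic lattice requires all $w_s$ to have a common value $w$, and its depth is $V=2\kappa|w|$. This condition is also sufficient when the field consists of counterpropagating pairs with distinct frequency offsets.

These waves carry the mean intensity $I_j=\sum_\nu(|x_\nu|^2+|y_\nu|^2)$. For any matrix $M$ with operator norm $\|M\|$,

$$\Big|2\sum_\nu y_\nu^\dagger Mx_\nu\Big|\le 2\|M\|\sum_\nu|x_\nu||y_\nu|\le\|M\|\,I_j .\tag{4}$$

If $M=\sum_s\mu_s\alpha_s^\perp$ with real $\mu_s$ adding up to one, the left side equals $|w|$. Hence

$$V\le 2\kappa\,\alpha_*I_j,\qquad \alpha_*=\min_{\sum\mu_s=1}\Big\|\sum_s\mu_s\alpha_s^\perp\Big\|.\tag{5}$$

This bound is attained. If $\alpha_*>0$, the affine space formed by the matrices $M$ does not meet the open ball of radius $\alpha_*$. By the separating-hyperplane theorem, a linear functional of unit norm takes the value $\alpha_*$ on that whole space. It has the form $\mathrm{Tr}(MC)$, where $C$ is Hermitian with eigenvalues satisfying $|c_1|+|c_2|=1$. Take two standing waves, with $x_\nu$ an eigenvector of $C$, $|x_\nu|^2=|c_\nu|I_j/2$ and $y_\nu=\mathrm{sgn}(c_\nu)x_\nu$. They give $w_s=I_j\mathrm{Tr}(\alpha_s^\perp C)=\alpha_*I_j$ for all $s$. **A magic lattice of period $\lambda/2$ along $\mathbf e_j$ thus exists if and only if $\alpha_*>0$, and Eq. (5) gives its greatest depth.**

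The solution is explicit when one level is isotropic, with polarizability $g\neq0$. Write the other matrices as $\alpha_s^\perp=\bar\alpha_s+\mathbf m_s\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ denotes the Pauli matrices. Define

$$W_0=2\sum_\nu y_\nu^\dagger x_\nu,\qquad \mathbf W=2\sum_\nu y_\nu^\dagger\boldsymbol\sigma x_\nu .$$

The intensity contrast is $\eta=|W_0|/I_j$. It equals one in an ordinary lattice, and $V=2\kappa|g|\eta I_j$. In terms of $\mathbf n=\mathbf W/W_0$, the magic conditions are

$$\mathbf m_s\cdot\mathbf n=g-\bar\alpha_s .\tag{6}$$

For a uniform polarization, $\mathbf n$ is the Stokes vector and is confined to the Poincaré sphere. For different polarizations it has the form of a weak value [17] and can lie outside the sphere.

If the real linear system (6) has no solution, there is no magic lattice. Otherwise let $\mathbf n_0=r\hat{\mathbf n}$ be its shortest real solution, which is a linear combination of the $\mathbf m_s$. Any solution differs from $\mathbf n_0$ by a vector orthogonal to all $\mathbf m_s$, so that $\hat{\mathbf n}\cdot\mathbf W=rW_0$. Equation (4) with $M=1$ and $M=\hat{\mathbf n}\cdot\boldsymbol\sigma$ then gives

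$$\eta\le\frac1{\max(1,r)} .\tag{7}$$

For up to three levels in all, **a single pair of beams attains Eq. (7).** In that case there is a unit vector $\mathbf l_1$ orthogonal to all $\mathbf m_s$. If $r\le1$, take $y=x$ with Stokes vector $\mathbf n_0+\sqrt{1-r^2}\,\mathbf l_1$. This is the known magic polarization.

If $r>1$, put $\mathbf l_2=\hat{\mathbf n}\times\mathbf l_1$. Let $\chi_+$ be a unit eigenvector of $\hat{\mathbf n}\cdot\boldsymbol\sigma$ with eigenvalue $+1$, and let $\chi_-=(\mathbf l_2\cdot\boldsymbol\sigma)\chi_+$, which has eigenvalue $-1$. Choose

$$x,\;y=\frac{\sqrt{I_j}}2\left(\sqrt{1+1/r}\;\chi_+\pm\sqrt{1-1/r}\;\chi_-\right),\tag{8}$$

with the upper sign for $x$. Then $W_0=I_j/r$, $\hat{\mathbf n}\cdot\mathbf W=I_j$ and $\mathbf l_2\cdot\mathbf W=0$. The component along $\mathbf l_1$ does not enter Eq. (6). Therefore $\mathbf m_s\cdot\mathbf n=\mathbf m_s\cdot\mathbf n_0$, and the lattice is magic with $\eta=1/r$.

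## 3 Polarizabilities of ground state and Feshbach Cs₂ molecules

The $v=0$, $J=0$ level of the $X$ state is isotropic. As in Refs. [3,4], we describe the Feshbach molecule $F$ as a pair of ground-state atoms. We retain, however, the dependence of its light shift on the electron spin.

The polarizability matrix of a Cs atom with electron spin $\mathbf s$ is $\alpha_{\rm Cs}+2\beta\,\mathbf s\cdot\boldsymbol\Sigma$, where $(\Sigma_m)_{np}=-i\epsilon_{mnp}$ is the photon spin [10,18]. For a molecule with a definite angular momentum projection on the bias field $\mathbf B$, this gives

$$\alpha_X=g,\qquad \alpha_F=a+b\,\hat{\mathbf B}\cdot\boldsymbol\Sigma,\qquad a=2\alpha_{\rm Cs},\qquad b=2\beta\langle S_B\rangle .\tag{9}$$

Here $S_B$ is the projection of the total electron spin. Neglecting nuclear moments, the Hellmann–Feynman theorem gives $\langle S_B\rangle=(g_S\mu_B)^{-1}dE_F/dB$. The coefficient $b$ is thus fixed by the magnetic moment of the Feshbach level.

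Let $\omega_{1,2}$ and $d_{1,2}$ be the frequencies and reduced matrix elements of the D₁ and D₂ lines. From the sublevel $m_s=1/2$, $\sigma^+$ light couples to $6p_{3/2}$ with strength $d_2^2/4$. The strengths for $\sigma^-$ light are $d_1^2/3$ to $6p_{1/2}$ and $d_2^2/12$ to $6p_{3/2}$. The two polarizations exchange roles in the counter-rotating term of Eq. (2). Half the difference between the two circular polarizabilities is, in atomic units,

$$\beta=\frac\omega6\left[\frac{d_2^2}{\omega_2^2-\omega^2}-\frac{2d_1^2}{\omega_1^2-\omega^2}\right],\tag{10}$$

where the weak lines to higher $p$ levels are neglected.

We use $d_1=4.489$ and $d_2=6.324$ a.u. [19], with line positions 11178.27 and 11732.31 cm⁻¹. Since $d_2^2<2d_1^2$ and $\omega_2>\omega_1$, $\beta$ is strictly negative for $0<\omega<\omega_1$. Equation (10) gives $\beta=-99$ a.u. at 1064.5 nm. At 1275 nm it gives $|\beta|=32$ a.u., in agreement with Ref. [10].

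For numerical examples we take a Feshbach level that runs parallel to the threshold of two $|F=3,m_F=3\rangle$ atoms. Then $\langle S_B\rangle=-3/4$, and $b=149$ a.u. at 1064.5 nm. For another level, or near an avoided crossing, $b$ must be rescaled by the actual magnetic moment.

We define the scalar mismatch and its ratio to the vector part,

$$\delta=g-a,\qquad \rho=|\delta/b| .\tag{11}$$

At 1064.5 nm, Ref. [3] gives $\alpha_{\rm Cs}=1161$ a.u. and $g=2.48\,\alpha_{\rm Cs}$. Hence $\delta=557$ a.u. and $\rho=3.75$. The measured value $g=2.1(1)\,\alpha_{\rm Cs}$, obtained with $J=2$ molecules [1], corresponds to $\rho=0.8(8)$. We quote results for both values.

## 4 Magic lattices for optical trapping of ground state Cs₂ molecules

Let $\theta_j$ be the angle between $\mathbf B$ and $\mathbf e_j$. Let $u_\pm$ be the circular polarizations about $\mathbf e_j$, defined in the laboratory frame for both directions of propagation. In this basis $\alpha_F^\perp=a+b\cos\theta_j\,\sigma_3$, so that $r=\rho/|\cos\theta_j|$. Take an incoming beam with degree of circular polarization $A$,

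$$x=\frac{\sqrt{I_j}}2\left(\sqrt{1+A}\,u_++\sqrt{1-A}\,u_-\right).\tag{12}$$

An ordinary mirror returns $y=x$. A Faraday mirror, which is a 45° Faraday rotator followed by a mirror, turns the polarization ellipse by 90°. It returns $y=\sigma_3x$ up to a phase. Equation (3) gives

$$\begin{aligned}\text{ordinary mirror:}\quad&w_X=I_jg, &w_F&=I_j(a+bA\cos\theta_j),\\ \text{Faraday mirror:}\quad&w_X=I_jgA, &w_F&=I_j(aA+b\cos\theta_j).\end{aligned}\tag{13}$$

The respective magic conditions are

$$A=\frac{\delta}{b\cos\theta_j}\quad\text{(ordinary)},\qquad A=\frac{b\cos\theta_j}{\delta}\quad\text{(Faraday)}.\tag{14}$$

These values are reciprocal, so one of them always lies in $[-1,1]$. **A magic lattice therefore exists whenever $g\,b\cos\theta_j\neq0$.** By Section 3, this covers every non-resonant frequency below the D₁ line at which $g\neq0$, provided that $\langle S_B\rangle\ne0$ and $\cos\theta_j\neq0$. In both cases the contrast attains the bound (7).

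With the Faraday mirror, the $\sigma^+$ and $\sigma^-$ standing waves are displaced by $\lambda/4$. Their intensities are $I_j(1\pm A)(1\pm\cos2kr_j)/2$, and at the magic value of $A$ the potentials are

$$U_X=-\kappa I_jg\,(1+A\cos2kr_j),\qquad U_F=U_X+\kappa I_j\delta\,(1-A^2).\tag{15}$$

The ground state responds only to the modulation of the intensity. The Feshbach molecule also responds to the modulation of the helicity, which makes up the difference.

We now turn to a cubic lattice of period $\lambda/2$ and depth $V$ along each axis. The three axes involve different plane waves, so the mean total intensity is at least $\sum_jI_j$. The relation $\sum_j\cos^2\theta_j=1$ and the Cauchy–Schwarz inequality give $\sum_j1/|\cos\theta_j|\ge3\sqrt3$. With Eq. (7),

$$\bar I\;\ge\;\frac V{2\kappa|g|}\sum_{j=1}^3\max\left(1,\frac\rho{|\cos\theta_j|}\right)\;\ge\;\frac{3V}{2\kappa|g|}\,\max(1,\sqrt3\,\rho).\tag{16}$$

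Equality holds for three retro-reflected beams set according to Eq. (14), with $\mathbf B$ along a body diagonal of the cube. **No single-color field and no other orientation of $\mathbf B$ produces this magic lattice with less intensity.**

A similar limit holds for any geometry and any period. Let $I(\mathbf r)$ be the local intensity and $P(\mathbf r)=\sum_\nu\mathbf E_\nu^\dagger(\hat{\mathbf B}\cdot\boldsymbol\Sigma)\mathbf E_\nu$, so that $|P|\le I$. The lattice is magic when $\delta I-bP$ is a constant $K$. For $\rho>1$, it follows at every point that

$$(|\delta|-|b|)\,I\le|K|\le(|\delta|+|b|)\,I .$$

Hence $I_{\max}/I_{\min}\le(\rho+1)/(\rho-1)$, or

$$\frac{I_{\max}-I_{\min}}{I_{\max}+I_{\min}}\le\frac1\rho .\tag{17}$$

The constant $K$ cannot vanish, so the offset in Eq. (15) is unavoidable in this regime. A Faraday lattice along $\mathbf B$ attains Eq. (17).

In three dimensions the bound can be approached by increasing the period. Let $\mathbf B$ point along $\hat{\mathbf z}$. Send one beam along $\hat{\mathbf z}$ with polarization $\cos\xi\,\hat{\mathbf x}+i\sin\xi\,\hat{\mathbf y}$. Send a second beam of equal intensity along $(2\sqrt2,0,1)/3$, polarized along $\hat{\mathbf y}$. Their interference terms have the amplitudes

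$$w_X=iI_jg\sin\xi,\qquad w_F=iI_j(a\sin\xi+b\cos\xi).\tag{18}$$

These agree for $\tan\xi=b/\delta$. The lattice wave vector is $k(-2\sqrt2,0,2)/3$. Three such pairs, rotated about $\hat{\mathbf z}$ in steps of 120° and mutually detuned, have orthogonal lattice wave vectors. They form a magic cubic lattice of period $\sqrt3\lambda/2$ and contrast $(1+\rho^2)^{-1/2}$. For $\rho=3.75$ this is within 4% of the bound (17).

**Table 1.** Magic lattices for $X$-state and Feshbach Cs₂ molecules at 1064.5 nm, with $b=149$ a.u.

| Geometry | Calculated $g=2.48\,\alpha_{\rm Cs}$ | Measured $g=2.1\,\alpha_{\rm Cs}$ (central value) |
|---|---|---|
| 1D along $\mathbf B$ | Faraday mirror, $A=\eta=0.267$ | ordinary mirror, $A=0.78$, $\eta=1$ |
| Cubic, period $\lambda/2$ | Faraday mirrors, $A=\eta=0.154$ | Faraday mirrors, $A=\eta=0.74$ |
| Cubic, period $\sqrt3\lambda/2$ | $\eta=0.258$ | $\eta=0.79$ |
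| Upper bound for any field | $0.267$ | $1$ |

We estimate the practical requirements for the most demanding entry of Table 1, $A=0.154$. Reference [1] used 350 μm waists and a depth of 80 molecular recoil energies, or $h\times53$ kHz. The same depth here requires $I_j=1.3$ kW/cm², or 1.2 W per incoming beam. The total offset is $h\times97$ kHz and is absorbed in the detuning of the transfer lasers. Because of the Gaussian profiles, it varies by about $h\times0.24$ kHz over a cloud of radius 15 μm.

The vector light shift acts as a fictitious magnetic field $B_f$ of at most 8.5 mG. The second-order shift from its transverse part, omitted in Eq. (1), is at most $|dE_F/dB|\,B_f^2/2B$. This is about $h\times4$ Hz at $B=20$ G.

Loss of power in the return path multiplies $w_X$ and $w_F$ by the same factor and does not spoil the matching. A 1% relative error in $A$ leaves a depth mismatch of 0.2%. The rotation angle is more critical. A small error $\varphi$ replaces $y$ by $e^{i\varphi\sigma_3}y$, and Eq. (3) gives

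$$\left|\frac{w_X-w_F}{w_X}\right|\simeq\left|\frac{\delta(1-A^2)\,\varphi}{gA}\right|=1.2\,|\varphi| .\tag{19}$$

This difference is a relative displacement of the two lattices. For a sudden transfer between harmonic wells, with the same error on all three axes, it excites a fraction of about $5\varphi^2$ of the molecules. The fraction is $5\times10^{-5}$ for $\varphi=3$ mrad, compared with $4\times10^{-3}$ in a linearly polarized lattice with the 24% mismatch.

The same arrangement can also remove tensor shifts. A general level with axial symmetry about $\mathbf B$ has

$$\alpha_s=a_s+b_s\,\hat{\mathbf B}\cdot\boldsymbol\Sigma+t_s\left(\hat{\mathbf B}\hat{\mathbf B}^T-\tfrac13\right).\tag{20}$$

Put $\mathbf B$ on the body diagonal, with $\cos\theta_j=1/\sqrt3$. Choose $u_\pm=(\mathbf p\pm i\,\mathbf e_j\times\mathbf p)/\sqrt2$, where $\mathbf p$ is the unit vector along the transverse projection of $\mathbf B$. Then

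$$\alpha_s^\perp=a_s+\frac{b_s}{\sqrt3}\,\sigma_3+\frac{t_s}3\,\sigma_1 .$$

With the Faraday mirror, Eq. (12) gives $y^\dagger\sigma_1x=0$. With the ordinary mirror, the same holds after multiplying the coefficient of $u_-$ by $i$, which turns the ellipse by 45°. Thus, whatever $t_s$,

$$w_s=I_j\left(a_s+\frac{b_sA}{\sqrt3}\right)\ \text{(ordinary)},\qquad w_s=I_j\left(a_sA+\frac{b_s}{\sqrt3}\right)\ \text{(Faraday)}.\tag{21}$$

Every rotational sublevel with $a_s=g$ and $b_s=0$ therefore shares the magic lattice at no extra cost. This part is a version of the magic-angle idea [9].

A third level with a different scalar polarizability can be matched through Eq. (8). An example is the intermediate $v=73$, $J=2$ level of the four-photon transfer [1]. For $b_s=0$ and $t_s\neq0$, Eq. (6) gives $r^2=3\rho^2+9(g-a_s)^2/t_s^2$. Both extensions require the rotational sublevels to be well separated, for instance by a static electric field along $\mathbf B$.

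## 5 Magic lattices for metastable triplet Cs₂ molecules

The rotationless $v=0$ level $T$ of $a^3\Sigma_u^+$ has electron spin $S=1$. Its hyperfine sublevels therefore have the form (20), with coefficients $a_T$, $b_T$ and $t_T$. The scalar part $a_T$ is the quantity calculated in Ref. [3]. To the red of the resonances it is positive and does not cross $a$. Nuclear spins are spectators at these detunings, so the Wigner–Eckart theorem gives $b_T=2\beta_T\langle S_B\rangle_T$, with $\beta_T$ common to all sublevels.

We keep the geometry that leads to Eq. (21). Setting $w_T=w_F$ gives

$$A=\frac{\sqrt3\,(a_T-a)}{b-b_T}\quad\text{(ordinary)},\qquad A=\frac{b-b_T}{\sqrt3\,(a_T-a)}\quad\text{(Faraday)}.\tag{22}$$

Again one of the two values is admissible. Substituting it in Eq. (21), we obtain the common depth

$$V=2\kappa I_j\,\frac{|D|}{\max\left(\sqrt3\,|a_T-a|,\;|b-b_T|\right)},\qquad D=a_Tb-a\,b_T .\tag{23}$$

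If the tensor part vanishes, this is the greatest possible depth for this orientation of $\mathbf B$. Indeed, the norm in Eq. (5) is then

$$|a+\mu(a_T-a)|+\frac{|b+\mu(b_T-b)|}{\sqrt3}.$$

Choosing $\mu$ to cancel one term or the other gives $|D|/(\sqrt3|a_T-a|)$ or $|D|/|b-b_T|$, and the smaller of these reproduces Eq. (23).

It remains to show that $D\neq0$ can be arranged. We have

$$D=a_Tb-2a\beta_T\langle S_B\rangle_T,\qquad a_Tb\neq0 .$$

Whatever $\beta_T$ is, $D$ vanishes for at most one value of $\langle S_B\rangle_T$.

The Feshbach molecules of Ref. [1] have total projection $M_F=6$. Exchange symmetry restricts the total nuclear spin $I_N$ of the level $T$ to odd values. Its sublevels with $M_F=6$ are therefore $(I_N,F)=(7,6),(7,7),(7,8)$ and $(5,6)$. In a weak field the projection theorem gives

$$\langle S_B\rangle_T=M_F\,\frac{F(F+1)+2-I_N(I_N+1)}{2F(F+1)}=-\frac67,\ \ \frac3{28},\ \ \frac34,\ \ 1 ,\tag{24}$$

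respectively. These values are distinct. **At every wavelength to the red of the resonances, at least three of the four sublevels thus admit a magic cubic lattice with the Feshbach molecule**, although there is no magic wavelength in this range.

We have not calculated $\beta_T$, and so give no numerical value of $A$ or of the depth for the triplet state. The required difference $b-b_T$ could be measured from the shift of the two-photon resonance when the helicity of a running wave is reversed.

## 6 Conclusion

We have shown that matching the lattice potentials of Feshbach and deeply bound Cs₂ molecules does not require a magic wavelength. The isolated singlet solution of Ref. [3] extends to the whole non-resonant range below the D₁ line, apart from zeros of the ground-state polarizability. The triplet state, which had no solution, can be matched with the same beam arrangement. Beyond the reach of uniform magic polarizations, the price is a reduced contrast, and Eqs. (5), (7) and (16) give its exact optimum.

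The matching concerns the motional state. A constant differential shift remains, so these lattices do not replace magic traps in precision spectroscopy. The numerical settings also inherit the uncertainty of the published molecular polarizabilities.

For a heteronuclear dimer, one only has to replace $a$ and $b$ by the sums of the two atomic contributions. Whenever $b\neq0$, the construction then applies to the six species for which Ref. [4] found no magic frequency in a smooth region. Equation (16) shows that it is most economical for molecules containing Cs or Rb, whose large fine structure gives the largest $b$.
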